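\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand\C{\mathbb{C}}
\newcommand\yd{\mathcal{YD}}
\newcommand\cd{\mathrm{cd}}
\newcommand\GS{\mathrm{GS}}
\newcommand\Aaut{A_{\mathrm{aut}}}
\newcommand\OSL{\mathcal O(\mathrm{SL}_q(2))}
\newcommand\OPSL{\mathcal O(\mathrm{PSL}_q(2))}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\title{A short route from Gerstenhaber-Schack to Hochschild cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

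\begin{abstract}
We give a short proof of Bichon's theorem that the Hochschild cohomology of a Hopf
algebra is a special case of its Gerstenhaber-Schack cohomology, that the two
cohomological dimensions agree for cosemisimple Hopf algebras of Kac type, and that
both equal $3$ for the quantum permutation algebra $A_s(n)$, $n\geq 4$. The comparison
follows from one adjunction and the splitting of its unit. The computation, which
covers the other quantum symmetry algebras in Bichon's theorem as well, rests on one
invertible operator on $2\times 2$ matrices over $\OSL$. This operator gives the
differentials of a resolution, the projectivity of its terms, and its cohomology.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with two invariants of a Hopf algebra $A$, the Hochschild
cohomological dimension $\cd(A)$ and the Gerstenhaber-Schack cohomological dimension
$\cd_{\GS}(A)$. Bichon compared them in \cite{bi16}, with the following problem in mind.

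\begin{question}\label{ques}
How much of the Hochschild cohomology of a Hopf algebra can be read from its tensor
category of comodules?
\end{question}

Gerstenhaber-Schack cohomology depends only on that category. The main results of
\cite{bi16} (Theorem 5.6, Corollary 5.10 and Theorem 6.5 there) exploit this as follows.

\begin{enumerate}
\item[(A)] To each bimodule $M$ over a Hopf algebra $A$ corresponds, functorially, a
Yetter-Drinfeld module $M'\#A$ with
$$H^*(A,M)\simeq H^*_{\GS}(A,M'\#A).$$
Hence $\cd(A)\leq \cd_{\GS}(A)$.
\item[(B)] Equality holds when $A$ is cosemisimple of Kac type.
\item[(C)] Let $(R,\varphi)$ be a normalizable semisimple measured algebra of finite
dimension $\geq 4$, whose quantum symmetry algebra $A=\Aaut(R,\varphi)$ is cosemisimple.
The bialgebra cohomology of $A$ is $\C$ in degrees $0$ and $3$ and zero elsewhere, and
$\cd(A)\leq\cd_{\GS}(A)=3$, with equality if $\varphi$ is a trace. This applies to
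$A_s(n)$ for $n\geq 4$.
\end{enumerate}

We prove the three statements in the same generality (Theorems \ref{thm:A}, \ref{thm:B}
and \ref{thm:C}), without using any lemma of \cite{bi16}.

In \cite{bi16}, (A) is obtained from relative projective and injective resolutions and
the Gerstenhaber-Schack bicomplex, and (B) by averaging cochains. No explicit cochains
are needed here. The functor $M\mapsto M'\#A$ is exact and has an exact left adjoint
sending $\C$ to $A$, which is (A). In the Kac case every Yetter-Drinfeld module is a
direct summand of one of the form $M'\#A$, which is (B). The principles behind this
are known. Exact adjoint pairs are used to compare $\Ext$-spaces of the same kind in
\cite[Section 3]{bi18} and \cite[Section 3]{bi22}. Splitting the unit of an adjunction
is Rafael's criterion for separability \cite{raf}, and separable functors built from
integrals appear in closely related settings in \cite{ams,bi22}.

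The larger saving is in (C). By a theorem of Mrozinski \cite{mro}, the problem is to
compute the Gerstenhaber-Schack cohomology of $\OPSL$, the even part of $\OSL$. The
proof in \cite{bi16} quotes a resolution over $\OSL$ from \cite{bi13}. It then descends
to the even part by means of exact sequences of Hopf algebras, a spectral sequence and
a theory of adjoint Hopf subalgebras. Later treatments of the descent
\cite{bi18,bi23} also go through general results on exact sequences. We work instead
with the single operator
$$\rho(X)=EuX^tE^{-1}, \qquad X\in M_2(\OSL),$$
where $u$ is the matrix of generators and $E$ the matrix of the invariant bilinear form.
The differentials of the resolution are built from $1\pm\rho$, and we prove exactness
directly. Since $\rho$ is invertible and exchanges even and odd matrices, the terms are
projective over the even part. Since $\rho$ acts by $\pm1$ on the cochains with trivial
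coefficients, the bialgebra cohomology can be read off.

The complex itself is not new. It was found by Collins, H\"artel and Thom \cite{cht}
for the free orthogonal quantum groups, and Bichon \cite{bi13} extended it to $\OSL$
and gave it its Yetter-Drinfeld structure. A diagrammatic version is due to Kyed, Raum,
Vaes and Valvekens \cite[Section 6]{krvv}; in Temperley-Lieb terms, $\rho$ is an annular
rotation. What we contribute is the use of $\rho$ to replace the whole descent, together
with a brief proof of exactness that makes the argument self-contained.

Apart from textbook facts, we rely on three published results, all of which the proof
in \cite{bi16} uses too: the description of Gerstenhaber-Schack cohomology as an
$\Ext$-functor (taken as the definition, there as here), the monoidal invariance of the
category of Yetter-Drinfeld modules, and Mrozinski's equivalence of comodule categories.
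Each is stated where it is needed.

Notation is fixed in Section 2. Section 3 contains the adjunction and the splitting of
its unit, from which (A) and (B) are deduced in Section 4. Section 5 is devoted to (C).

\section{Preliminaries}

\subsection{Notations and conventions}
The base field is $\C$. For a Hopf algebra $A$ we write $\Delta$, $\varepsilon$, $S$
for the structure maps and use Sweedler's notation; $S$ need not be bijective. Modules
and comodules are right ones. We write $\mathcal M^A$ for the category of comodules, and
$\Hom_A$, $\Hom^A$, $\Hom_{A\text{-}A}$ for the spaces of module, comodule and bimodule
maps. The transpose of a matrix $X$ is $X^t$, and the matrix units are $e_{ij}$.

A cosemisimple Hopf algebra has a Haar integral, that is, a linear form $h$ with
$h(1)=1$ and $h(a_{(1)})a_{(2)}=h(a)1$. It is of Kac type if $S^2=\id$. In that case $h$
is a trace, by the orthogonality relations (\cite{lar}, \cite[Chapter 11]{ks}).

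\subsection{Hochschild cohomology}
For an $A$-bimodule $M$, the Hochschild cohomology is $H^*(A,M)=\Ext^*_{A\text{-}A}(A,M)$,
and $\cd(A)$ is the supremum of the degrees in which it is non-zero for some $M$. We
denote by $M'$ the space $M$ with the right action $m\cdot a=S(a_{(1)})\,m\,a_{(2)}$.
A module $V$ becomes a bimodule ${}_\varepsilon V$ when $A$ acts on the left through
$\varepsilon$, and $({}_\varepsilon V)'=V$.

\section{Yetter-Drinfeld modules}

A Yetter-Drinfeld module over $A$ is a module and comodule $V$ such that
\begin{equation}\label{eq:yd}
(v\cdot a)_{(0)}\otimes (v\cdot a)_{(1)}
= v_{(0)}\cdot a_{(2)}\otimes S(a_{(1)})v_{(1)}a_{(3)}.
\end{equation}
With the maps that are both $A$-linear and $A$-colinear, these form an abelian tensor
category $\yd_A^A$, whose unit object is $\C$.

\subsection{Free and co-free Yetter-Drinfeld modules}
We recall two constructions going back to \cite{cmz}. For a comodule $W$, the free
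Yetter-Drinfeld module $W\boxtimes A$ is $W\otimes A$, with $A$ acting by right
multiplication and with coaction
\begin{equation}\label{eq:free}
w\otimes a\longmapsto w_{(0)}\otimes a_{(2)}\otimes S(a_{(1)})w_{(1)}a_{(3)}.
\end{equation}
By \eqref{eq:yd}, an $A$-linear map from $W\boxtimes A$ to a Yetter-Drinfeld module $V$
is colinear as soon as its restriction to $W=W\otimes 1$ is. Thus
\begin{equation}\label{eq:freeadj}
\Hom_{\yd_A^A}(W\boxtimes A,V)\simeq \Hom^A(W,V),
\end{equation}
and $W\boxtimes A$ is projective in $\yd_A^A$ when $A$ is cosemisimple.

For a module $N$, the co-free Yetter-Drinfeld module $N\#A$ is $N\otimes A$, with
coaction $\id\otimes\Delta$ and action
$$(x\otimes a)\cdot b=x\cdot b_{(2)}\otimes S(b_{(1)})ab_{(3)}.$$

\subsection{Yetter-Drinfeld modules and bimodules}
For $V\in\yd_A^A$, we make $A\otimes V$ a bimodule as in \cite{sch}, by
$a(b\otimes v)c=abc_{(1)}\otimes v\cdot c_{(2)}$.

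\begin{proposition}\label{prop:adj}
For $V\in\yd_A^A$ and any bimodule $M$, there are natural isomorphisms
$$\Hom_{A\text{-}A}(A\otimes V,M)\simeq \Hom_A(V,M')\simeq \Hom_{\yd_A^A}(V,M'\#A).$$
\end{proposition}

\begin{proof}
Linear maps $g:V\to M$ correspond to left $A$-linear maps $b\otimes v\mapsto b\,g(v)$.
Such a map is right $A$-linear if and only if $c_{(1)}g(v\cdot c_{(2)})=g(v)c$ for all
$v,c$. By the antipode axioms this is equivalent to
$g(v\cdot c)=S(c_{(1)})g(v)c_{(2)}$, whence the first isomorphism.

Linear maps $g:V\to M'$ also correspond to colinear maps $\tilde g:V\to M'\#A$, by
$\tilde g(v)=g(v_{(0)})\otimes v_{(1)}$ and $g=(\id\otimes\varepsilon)\tilde g$. If $g$
is $A$-linear, then \eqref{eq:yd} gives
$$\tilde g(v\cdot b)=g(v_{(0)})\cdot b_{(2)}\otimes S(b_{(1)})v_{(1)}b_{(3)}
=\tilde g(v)\cdot b.$$
The converse holds because $\id\otimes\varepsilon:M'\#A\to M'$ is $A$-linear.
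\end{proof}

Taking $M={}_\varepsilon V$ and $g=\id$, we see that the coaction $V\to V\#A$ is a
morphism in $\yd_A^A$.

\begin{proposition}\label{prop:split}
If $A$ is cosemisimple of Kac type, every $V\in\yd_A^A$ is a direct summand of $V\#A$.
\end{proposition}

\begin{proof}
Define $r:V\#A\to V$ by $r(v\otimes a)=h(S(v_{(1)})a)\,v_{(0)}$. Then
$r(v_{(0)}\otimes v_{(1)})=v$. The invariance of $h$ gives
$$v_{(0)}\otimes v_{(1)}\,h(S(v_{(2)})a)
=v_{(0)}\otimes v_{(1)}S(v_{(2)})a_{(2)}\,h(S(v_{(3)})a_{(1)})
=r(v\otimes a_{(1)})\otimes a_{(2)},$$
so $r$ is colinear. As $h$ is a trace and $S^2=\id$, we have
$h(S(b_{(1)})xb_{(2)})=\varepsilon(b)h(x)$ for $b,x\in A$. Hence, by \eqref{eq:yd},
\begin{align*}
r((v\otimes a)\cdot b)
&=h\big(S(b_{(4)})S(v_{(1)})S^2(b_{(2)})S(b_{(1)})\,a\,b_{(5)}\big)\,v_{(0)}\cdot b_{(3)}\\
&=h\big(S(b_{(2)})S(v_{(1)})\,a\,b_{(3)}\big)\,v_{(0)}\cdot b_{(1)}
=r(v\otimes a)\cdot b. \qedhere
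\end{align*}
\end{proof}

\section{Gerstenhaber-Schack cohomology}

\subsection{Generalities}\label{subsec:gen}
Taillefer \cite{tai} showed that the cohomology introduced in \cite{gs} is given by
$$H^*_{\GS}(A,V)=\Ext^*_{\yd_A^A}(\C,V), \qquad V\in\yd_A^A,$$
the category $\yd_A^A$ having enough injectives. Following \cite{bi16}, we adopt this
formula as the definition. The bialgebra cohomology is $H_b^*(A)=H^*_{\GS}(A,\C)$, and
$\cd_{\GS}(A)$ is the supremum of the degrees in which $H^*_{\GS}(A,V)$ is non-zero for
some $V$.

Since $\yd_A^A$ is the weak center of $\mathcal M^A$, a linear tensor equivalence
$\Theta:\mathcal M^A\to\mathcal M^B$ induces a linear tensor equivalence
$\widehat\Theta:\yd_A^A\to\yd_B^B$ (see \cite[Theorem 4.1]{bi13}). Consequently
$H^*_{\GS}(A,V)\simeq H^*_{\GS}(B,\widehat\Theta(V))$, and $A$ and $B$ have the same
bialgebra cohomology and the same $\cd_{\GS}$.

\subsection{Relation with Hochschild cohomology}

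\begin{theorem}\label{thm:A}
For every Hopf algebra $A$ and every $A$-bimodule $M$, we have
$$H^*(A,M)\simeq H^*_{\GS}(A,M'\#A).$$
In particular $\cd(A)\leq\cd_{\GS}(A)$.
\end{theorem}

\begin{proof}
The functor $G(M)=M'\#A$ is exact. By Proposition \ref{prop:adj} it has the exact left
adjoint $V\mapsto A\otimes V$, so it preserves injective objects. Thus if $I^\bullet$
is an injective resolution of the bimodule $M$, then $G(I^\bullet)$ is an injective
resolution of $G(M)$. The same proposition, with $V=\C$, gives
$\Hom_{A\text{-}A}(A,I^\bullet)\simeq\Hom_{\yd_A^A}(\C,G(I^\bullet))$, and it remains
to take cohomology.
\end{proof}

\subsection{Cosemisimple Hopf algebras}

\begin{theorem}\label{thm:B}
Let $A$ be cosemisimple of Kac type. For every $V\in\yd_A^A$, the space
$H^*_{\GS}(A,V)$ is a direct summand of $H^*(A,{}_\varepsilon V)$. In particular
$\cd(A)=\cd_{\GS}(A)$.
\end{theorem}

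\begin{proof}
By Proposition \ref{prop:split}, $H^*_{\GS}(A,V)$ is a direct summand of
$H^*_{\GS}(A,V\#A)$, which is $H^*(A,{}_\varepsilon V)$ by Theorem \ref{thm:A}.
\end{proof}

Together with Subsection \ref{subsec:gen}, the two theorems give the answers to
Question \ref{ques} found in \cite{bi16}.

\begin{corollary}
Let $\Theta:\mathcal M^A\to\mathcal M^B$ be a linear tensor equivalence. Then
$H^*(A,M)\simeq H^*_{\GS}(B,\widehat\Theta(M'\#A))$ for every $A$-bimodule $M$, and
$$\max(\cd(A),\cd(B))\leq\cd_{\GS}(A)=\cd_{\GS}(B).$$
If $A$ is cosemisimple of Kac type, then $\cd(B)\leq\cd(A)$, with equality if $B$ is
also of Kac type.
\end{corollary}

\section{Application to quantum symmetry algebras}

\subsection{A resolution over $\OSL$}
Fix $q\in\C^*$ and put
$$u=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad
E=\begin{pmatrix}0&1\\-q^{-1}&0\end{pmatrix},\qquad
F=E^tE^{-1}=-\begin{pmatrix}q^{-1}&0\\0&q\end{pmatrix}.$$
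The Hopf algebra $H=\OSL$ is presented by the entries of $u$ and the relations
\begin{equation}\label{eq:rel}
u^tEu=E,\qquad uE^{-1}u^t=E^{-1},
\end{equation}
with $\Delta(u_{ij})=\sum_ku_{ik}\otimes u_{kj}$, $\varepsilon(u)=I$ and
$S(u)=u^{-1}=E^{-1}u^tE$. Written out, the relations are
$$ba=qab,\quad ca=qac,\quad db=qbd,\quad dc=qcd,\quad bc=cb,\quad
ad-q^{-1}bc=1=da-qbc.$$
The monomials $c^kb^ja^i$ and $c^kb^jd^{i+1}$ $(i,j,k\geq0)$ form a basis of $H$
\cite[Section 4.1]{ks}, so left multiplication by $c$ is injective. Moreover $cH=Hc$,
and $H/cH=\C\langle b,d^{\pm1}\mid db=qbd\rangle$ is a skew Laurent polynomial ring over
$\C[b]$, hence a domain.

Let $V$ be the comodule with basis $e_1,e_2$ and coaction
$e_j\mapsto\sum_le_l\otimes u_{lj}$. Its dual has coaction
$e_i^*\mapsto\sum_ke_k^*\otimes S(u_{ik})$. We identify $U=V^*\otimes V$ with $M_2(\C)$
by $e_i^*\otimes e_j=e_{ij}$, and consider the free Yetter-Drinfeld modules
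$$H=\C\boxtimes H,\qquad P=U\boxtimes H=M_2(H).$$
Besides the trace $\tr:P\to H$, we need the maps
$$\eta:H\to P,\quad \eta(f)=Ff,\qquad\qquad \rho:P\to P,\quad \rho(X)=EuX^tE^{-1}.$$
Note that $\rho$ is bijective, because $u$ and $E$ are invertible.

\begin{lemma}\label{lem:rho}
The maps $\tr$, $\eta$ and $\rho$ are morphisms in $\yd_H^H$, and
$$\tr\rho(X)=\sum_{i,j}u_{ij}X_{ij},\qquad \tr\circ\rho^2=\tr,\qquad
\rho^2\circ\eta=\eta.$$
\end{lemma}

\begin{proof}
The three maps are right $H$-linear, so it suffices to check colinearity on $U$ or
$\C$. On $U$, the trace is the evaluation map, which is colinear. The element
$\omega=\sum_{k,m}E_{km}\,e_m^*\otimes e_k^*$ is coinvariant because $S(u^tEu)=E$, and
the map $\theta:V^*\to V$, $e_i^*\mapsto\sum_l(E^{-1})_{il}\,e_l$, is colinear because
$S(u)E^{-1}=E^{-1}u^t$. Hence $F=(\id\otimes\theta)(\omega)$ is coinvariant, which
settles the case of $\eta$. By \eqref{eq:free}, the map
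$$\mu:V^*\otimes U\otimes V\to P,\qquad e_m^*\otimes x\otimes e_j\mapsto x\otimes u_{mj},$$
is colinear. Both $\rho(e_{ij})$ and $\mu(\omega\otimes\theta(e_i^*)\otimes e_j)$ have
$(k,l)$ entry $(Eu)_{kj}(E^{-1})_{il}$, so $\rho$ is colinear.

As $E$ is a scalar matrix, $\tr\rho(X)=\tr(uX^t)=\sum u_{ij}X_{ij}=\tr(u^tX)$. Therefore
$$\tr\rho^2(X)=\tr(u^tEuX^tE^{-1})=\tr(EX^tE^{-1})=\tr X.$$
Finally $\rho(F)=Eu(E^{-1})^t$, so $\rho^2(F)=EuE^{-1}u^tE^tE^{-1}=F$.
\end{proof}

\begin{proposition}\label{prop:exact}
Put $\partial_1=\tr\circ(\rho-1)$, $\partial_2=1+\rho$ and $\partial_3=(1-\rho)\circ\eta$.
The sequence
\begin{equation}\label{eq:res}
0\longrightarrow H\overset{\partial_3}\longrightarrow P\overset{\partial_2}\longrightarrow
P\overset{\partial_1}\longrightarrow H\overset{\varepsilon}\longrightarrow\C\longrightarrow 0
\end{equation}
is exact in $\yd_H^H$.
\end{proposition}

\begin{proof}
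By Lemma \ref{lem:rho} this is a complex in $\yd_H^H$, with
$\partial_1(e_{ij})=u_{ij}-\delta_{ij}$. These elements generate $\ker\varepsilon$ as a
right ideal, so the image of $\partial_1$ is $\ker\varepsilon$.

\emph{The kernel of $\partial_1$.} We linearize the relations \eqref{eq:rel}, as in
Fox calculus. Let $N=P/\partial_2(P)$, and let $n\in M_2(N)$ be the matrix whose entry
$n_{ij}$ is the class of $e_{ij}$. The class of $\rho(e_{ij})$ is
$\sum_{k,l}n_{kl}(Eu)_{kj}(E^{-1})_{il}$, so $n+E^{-1}n^tEu=0$. Multiplying on the left
by $E$, or on the right by $E^{-1}u^t$, we get
$$En+n^tEu=0,\qquad nE^{-1}u^t+E^{-1}n^t=0.$$
Extend the action of the generators from $N$ to $\C\xi\oplus N$ by
$\xi\cdot u_{ij}=\delta_{ij}\xi+n_{ij}$. Then, entry by entry,
\begin{align*}
\xi\cdot(u^tEu)&=\xi E+En+n^tEu=\xi E,\\
\xi\cdot(uE^{-1}u^t)&=\xi E^{-1}+nE^{-1}u^t+E^{-1}n^t=\xi E^{-1},
\end{align*}
so $\C\xi\oplus N$ is an $H$-module. The $H$-linear map $X\mapsto\xi\cdot\partial_1(X)$
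sends $e_{ij}$ to $n_{ij}$, hence is the quotient map $P\to N$. Thus
$\ker\partial_1\subset\partial_2(P)$.

\emph{The kernels of $\partial_2$ and $\partial_3$.} Multiplying out the matrices gives
$$\partial_2\begin{pmatrix}x&y\\z&w\end{pmatrix}=
\begin{pmatrix}x+cz+dw&(1-qd)y-qcx\\(1-q^{-1}a)z-q^{-1}bw&w+ax+by\end{pmatrix},
\qquad
\partial_3(f)=\begin{pmatrix}qd-q^{-1}&-c\\-b&q^{-1}a-q\end{pmatrix}f.$$
The upper right entry shows that $\partial_3$ is injective. Suppose that
$X=\left(\begin{smallmatrix}x&y\\z&w\end{smallmatrix}\right)$ lies in $\ker\partial_2$.
Then $(1-qd)y=0$ in the domain $H/cH$, so $y=-cf$ for some $f\in H$. After subtracting
$\partial_3(f)$ from $X$, we may assume that $y=0$. The entries $(1,2)$, $(2,2)$ and
$(1,1)$ of $\partial_2(X)$ then give successively $x=0$, $w=0$ and $z=0$.
\end{proof}

\subsection{The even part}
The relations \eqref{eq:rel} have even degree, so $H=B\oplus B'$, where $B$ and $B'$ are
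spanned by the monomials of even and of odd length. Both are subcoalgebras stable under
$S$, and $B$ is the Hopf subalgebra $\OPSL$.

The coefficients of $U$ lie in $B$. By \eqref{eq:free}, the coactions of $H$ and $P$
therefore preserve parity and have their coefficients in $B$. So \eqref{eq:res} is an
exact sequence in $\yd_B^B$, and in that category
$$H=B\oplus B',\qquad P=M_2(B)\oplus M_2(B'),\qquad M_2(B)=U\boxtimes B.$$

\begin{lemma}\label{lem:proj}
If $B$ is cosemisimple, then $\tr F\neq0$, the objects $P$ and $H$ are projective in
$\yd_B^B$, and $\dim\Hom_{\yd_B^B}(P,\C)=2$.
\end{lemma}

\begin{proof}
The automorphism $\rho$ exchanges $M_2(B)$ and $M_2(B')$. Hence
$P\simeq(U\boxtimes B)^{\oplus2}$ is projective. A linear form $e_{ij}\mapsto m_{ij}$ on
$U$ is colinear if and only if $S(u)mu=m$, that is, $mu=um$. Since $a,b,c,d$ are linearly
independent, this means that $m$ is scalar. Thus $\Hom^B(U,\C)=\C\tr$, and
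\eqref{eq:freeadj} gives the dimension.

By cosemisimplicity, some colinear form on $U$ is non-zero on the coinvariant element
$F$, so $\tr F\neq0$. As $\tr\circ\eta=(\tr F)\id_H$, the object $H$ is a direct summand
of $P$.
\end{proof}

\begin{theorem}\label{thm:psl}
If $B=\OPSL$ is cosemisimple, then $\cd_{\GS}(B)=3$, and $H^n_b(B)$ is $\C$ for $n=0,3$
and zero otherwise.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:proj}, the sequence \eqref{eq:res} is a projective resolution of $\C$
in $\yd_B^B$. Hence $\cd_{\GS}(B)\leq3$, and $H_b^*(B)$ is computed by applying
$\Hom_{\yd_B^B}(-,\C)$ to it.

For $s=\pm1$, let $\varepsilon_s$ be the character of $H$ with $\varepsilon_s(u)=sI$.
It equals $\varepsilon$ on $B$ and $s\varepsilon$ on $B'$, so it is a morphism $H\to\C$
in $\yd_B^B$. As $\tr$ is surjective, the two forms $\tau_s=\varepsilon_s\circ\tr$ are
independent. By Lemma \ref{lem:proj} they are a basis of $\Hom_{\yd_B^B}(P,\C)$, and it
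follows that the $\varepsilon_s$ are a basis of $\Hom_{\yd_B^B}(H,\C)$.
Lemma \ref{lem:rho} gives $\tau_s\circ\rho=s\tau_s$. So the cochain complex is the direct
sum, over $s=\pm1$, of the complexes
$$0\longrightarrow\C\varepsilon_s\xrightarrow{\ s-1\ }\C\tau_s\xrightarrow{\ 1+s\ }
\C\tau_s\xrightarrow{\ (1-s)\tr F\ }\C\varepsilon_s\longrightarrow0.$$
For $s=-1$ the complex is exact. For $s=1$ its cohomology is $\C$ in degrees $0$ and $3$
and zero in degrees $1$ and $2$. In particular $H_b^3(B)\neq0$, so $\cd_{\GS}(B)=3$.
\end{proof}

\subsection{Bialgebra cohomology and cohomological dimensions of $\Aaut(R,\varphi)$}
Let $R$ be a finite-dimensional algebra and let $\varphi$ be a measure on $R$, that is,
a linear form for which the bilinear form $\varphi(xy)$ is non-degenerate. Choose bases
$(x_i)$, $(y_i)$ with $\varphi(y_ix_j)=\delta_{ij}$. One calls $\varphi$ normalizable if
$\varphi(1)\neq0$ and $\sum_ix_iy_i$ is a non-zero scalar.

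The quantum symmetry algebra $\Aaut(R,\varphi)$ is the universal Hopf algebra for which
$R$ is a comodule algebra and $\varphi$ is colinear \cite{wan,mro}. It is generated by
the coefficients of the coaction. For $R=\C^n$ and $\varphi$ the sum of the coordinates,
which is a normalizable trace, one obtains the quantum permutation algebra $A_s(n)$.
It is cosemisimple, being the coordinate algebra of a compact quantum group \cite{wan}.

Mrozinski's theorem \cite[Theorem 1.2]{mro} states that if $R$ is semisimple of dimension
$\geq4$ and $\varphi$ is normalizable, then for some $q\in\C^*$ there is a linear tensor
equivalence
\begin{equation}\label{eq:mro}
\mathcal M^{\Aaut(R,\varphi)}\simeq^\otimes\mathcal M^{\OPSL}.
\end{equation}
(In \cite{mro} the Hopf algebra on the right is written as a quantum $\mathrm{SO}(3)$.)

\begin{theorem}\label{thm:C}
Let $R$ be a semisimple algebra of finite dimension $\geq4$, let $\varphi$ be a
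normalizable measure on $R$, and suppose that $A=\Aaut(R,\varphi)$ is cosemisimple. Then
$$H^n_b(A)\simeq\begin{cases}\C&\text{if }n=0,3,\\0&\text{otherwise,}\end{cases}
\qquad\text{and}\qquad \cd(A)\leq\cd_{\GS}(A)=3.$$
If $\varphi$ is a trace, then $\cd(A)=3$. In particular
$\cd(A_s(n))=\cd_{\GS}(A_s(n))=3$ for all $n\geq4$.
\end{theorem}

\begin{proof}
By \eqref{eq:mro}, $\OPSL$ is cosemisimple. Theorem \ref{thm:psl} and Subsection
\ref{subsec:gen} give $H_b^*(A)$ and $\cd_{\GS}(A)$, and Theorem \ref{thm:A} gives the
inequality.

If $\varphi$ is a trace, the invariant bilinear form $\varphi(xy)$ is symmetric. In an
orthonormal basis of $R$, the matrix $v$ of the coaction satisfies $v^tv=I$, so
$S(v)=v^{-1}=v^t$. The entries of $v$ generate $A$, hence $S^2=\id$, and
Theorem \ref{thm:B} applies.
\end{proof}

\begin{rem}
Further cases of equality have been established since \cite{bi16}, and we do not reprove
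them. The trace hypothesis in Theorem \ref{thm:C} can be dropped \cite{bfg}. For a
cosemisimple Hopf algebra $A$, one has $\cd(A)=\cd_{\GS}(A)$ whenever $S^4=\id$
\cite{bi18} or $\cd_{\GS}(A)$ is finite \cite{bi22}.
\end{rem}

\end{document}
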